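# Finite-size scaling limit of the ferromagnetic–antiferromagnetic transition in the zero-temperature Ising chain under synchronous Glauber dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zero-temperature Ising ring of $L$ synchronously updated spins ends in a ferromagnetic state or in an antiferromagnetic two-cycle. Simulations show that the outcome switches when the probability $W_0$ of an energy-conserving flip passes $1/2$, and they suggest scaling in the variable $\lambda=L(W_0-1/2)$. We prove that the scaling functions of the order parameter and of the relaxation time exist and are analytic. For the first of them, $\Phi$, we derive an exact convergent series whose coefficients are sums of squares. It gives $e^{-\lambda}/(2\cosh^2\lambda)\le 1-\Phi(\lambda)<1/(1+e^{2\lambda})$ for all $\lambda>0$. Together with a symmetry, these bounds confine the whole transition curve to a band of width less than $0.043$, fix its central slope at $1/2$, and show that it is not logistic. We also prove a version of the lower bound for every even $L$ and every $W_0$.

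## I. Introduction

Glauber's kinetic Ising chain [1] is the standard model of slow relaxation in one dimension, and it underlies the description of single-chain magnets [2]. At zero temperature one considers the family of rules [3] in which a flip that would change the energy by $\delta E$ is made with probability

$$
W(\delta E)=\begin{cases}1,&\delta E<0,\\ W_0,&\delta E=0,\\ 0,&\delta E>0.\end{cases}\tag{1}
$$

Under sequential updating, every $W_0>0$ leads to a ferromagnetic state. Under synchronous updating, the Metropolis choice $W_0=1$ leads to an antiferromagnetic cycle [4]. Sznajd-Weron [5] located the transition between the two outcomes at $W_0=1/2$, using simulations and the mean field equations of Ref. [6], and described it as discontinuous.

Yi and Kim [7] argued from a data collapse that the transition is continuous. For the probability $\langle\rho_{st}\rangle$ of the antiferromagnetic outcome and the mean relaxation time $\langle\tau\rangle$, their exponents $\beta\approx0$, $\nu\approx1$, $z\approx2$ amount to the ansatz

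$$
\langle\rho_{st}\rangle\simeq\Phi(\lambda),\qquad \langle\tau\rangle\simeq L^2g(\lambda),\qquad \lambda=L\left(W_0-\tfrac12\right).\tag{2}
$$

Partially synchronous updating was simulated in Ref. [8]. The closest exact work is that of Muñoz and Nuño [9], whose automaton contains (1) as a boundary case. They use the splitting of space-time into two sublattices, identify the symmetries and recurrent states, and compute the fate of a single flipped spin. We know of no published result on the functions $\Phi$ and $g$ themselves.

In this paper we prove (2), derive an exact formula for $\Phi$, and enclose it between two elementary functions. The main observation is that, in the scaling limit, the two sublattices are identical replicas coupled by a positive semidefinite form.

Several tools are taken from earlier work. The limit of a single replica is the continuum voter model [10–12], weak perturbations of which were studied by other methods in Ref. [13]. Expanding a positive coupling between replicas into squares is the device behind Ginibre's inequalities [14] and reflection positivity [15]. Our finite-size bound is of Gibbs–Bogoliubov type.

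## II. Scaling limit and exact results

Let $L\ge4$ be even and let $0<W_0<1$. The spins $\sigma_x(t)=\pm1$, $x\in\mathbb Z/L\mathbb Z$, are initially independent and unbiased. At each step all of them are updated independently according to (1). The order parameter is

$$
\rho=\frac1{2L}\sum_x(1-\sigma_x\sigma_{x+1}).
$$

It reaches $0$ or $1$ at an almost surely finite time $\tau$, and it keeps that value $\rho_{st}$ afterwards.

The limits are expressed through the continuum voter model on the unit circle. We describe it by its Fourier coefficients $A_k(t)$, $k\in\mathbb Z$. They satisfy $|A_k|\le1$, $A_{-k}=\bar A_k$ and $A_k(0)=0$, and their law is fixed by the moments

$$
\mathbb E\prod_{r=1}^jA_{k_r}(t_r)=\int_{[0,1)^j}e^{-2\pi i\sum_rk_rs_r}\,P_{\rm even}(\mathbf s,\mathbf t)\,d\mathbf s .\tag{3}
$$

Here $P_{\rm even}$ is the probability that coalescing standard Brownian motions, run backward in time from the points $(s_r,t_r)$, reach time $0$ in clusters that all have even size.

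As Lemma 2 shows, the $A_k$ are continuous, and the magnetization $A_0$ is a martingale absorbed at $\pm1$ at a finite time $T_A$. Let $Q_A(t)$ be the quadratic variation of $A_0$, and let $Q_A=Q_A(\infty)$. Define

$$
G_\lambda(A)=2\cosh\lambda\; e^{-\lambda^2Q_A/2}\,\mathbf 1\{A_0(\infty)=1\},
$$

$$
M_j(\lambda)=\sum_{k_1,\dots,k_j\ne0}\ \prod_{r=1}^j(2\pi k_r)^2\int_{[0,\infty)^j}\Big|\,\mathbb E\Big[G_\lambda(A)\prod_{r=1}^jA_{k_r}(t_r)\Big]\Big|^2d\mathbf t .\tag{4}
$$

**Theorem 1.** *Let $L\to\infty$ through even values with $L(W_0-\frac12)\to\lambda\in\mathbb R$.*

*(a) The pair $(\rho_{st},\tau/L^2)$ converges in law. Moreover $\langle\rho_{st}\rangle\to\Phi(\lambda)$ and $\langle\tau\rangle/L^2\to g(\lambda)$, where $\Phi$ and $g$ are real analytic, $\Phi(-\lambda)=1-\Phi(\lambda)$, and $g$ is even and positive.*

*(b) For every real $\lambda$,*

$$
\Phi(\lambda)=\frac{e^{\lambda}}{2\cosh^2\lambda}\sum_{j\ge0}\frac{\lambda^j}{j!}M_j(\lambda).\tag{5}
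$$

*The series converges absolutely, with $M_0=1$, $M_1=0$ and $M_3>0$.*

*(c) For every $\lambda>0$,*

$$
\frac{e^{-\lambda}}{2\cosh^2\lambda}\ \le\ 1-\Phi(\lambda)\ <\ \frac1{1+e^{2\lambda}} .\tag{6}
$$

*As $\lambda\to0$,*

$$
\ln\frac{\Phi(\lambda)}{1-\Phi(\lambda)}=2\lambda+\tfrac13M_3(0)\lambda^3+O(\lambda^5).\tag{7}
$$

With $u=e^{-\lambda}$, the two sides of (6) differ by $[u(1-u)/(1+u^2)]^2$. This is at most $(3-2\sqrt2)/4<0.043$. Equation (7) gives $\Phi'(0)=1/2$.

The lower bound in (6) has a counterpart at finite size.

**Theorem 2.** *Let $L\ge4$ be even, let $\frac12<W_0<1$, and put $\theta=\frac12\ln\frac{W_0}{1-W_0}$. Then*

$$
1-\langle\rho_{st}\rangle\ \ge\ \frac{(\cosh\theta)^L}{2\cosh^2(L\theta/2)}\,\exp\Big(-\frac{L\theta}{2\cosh^2\theta}\Big).\tag{8}
$$

*The same bound holds for $\langle\rho_{st}\rangle$ at the parameter $1-W_0$.*

### A. Two sublattices

Put $N=L/2$ and $\varepsilon=W_0-\frac12$. We write $\mathbb P_\varepsilon,\mathbb E_\varepsilon$ for the law of the chain and omit the index when $\varepsilon=0$. Call $x$ a *wall* at time $t$ if $\sigma_{x-1}(t)\ne\sigma_{x+1}(t)$. Rule (1) reads

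$$
\sigma_x(t+1)=\tfrac12\big[\sigma_{x-1}(t)+\sigma_{x+1}(t)\big]+\xi_x(t).\tag{9}
$$

Away from walls $\xi_x(t)=0$. At walls, given the past, the $\xi_x(t)$ are independent signs with mean $-2\varepsilon\sigma_x(t)$.

Let $a$ consist of the spins with $x+t$ even, and $b$ of those with $x+t$ odd. For $\varepsilon=0$ each spin copies a random neighbour. Thus $a$ and $b$ are independent voter models, with the same law up to a shift by one site.

Let $n_a(t)$ count the sign changes of $a$, that is, the walls with $x+t$ odd. This number is even. It never increases, because copying a left or right neighbour preserves cyclic order. Let $\tau_a$ be the first time it vanishes. Define

$$
a_k(t)=\frac1N\sum_{x+t\ \rm even}\sigma_x(t)e^{-2\pi ikx/L},\qquad m_a=a_0,\qquad Q_a(t)=\frac1{N^2}\sum_{t'<t}n_a(t'),
$$

and similarly for $b$. Write $Q_a=Q_a(\infty)$ and $Q=Q_a+Q_b$. By (9),

$$
a_k(t+1)=c_ka_k(t)+\Delta^a_k(t),\qquad c_k=\cos\frac{2\pi k}L,\qquad \Delta_k^a(t)=\frac1N\sum_{x+t\ \rm odd}\xi_x(t)e^{-2\pi ikx/L}.\tag{10}
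$$

For $\varepsilon=0$, both $m_a$ and $m_a^2-Q_a(t)$ are martingales. Hence $\mathbb EQ_a\le1$ from any starting state. Since $n_a\ge2$ before absorption,

$$
\tau_a\le N^2Q_a/2,\tag{11}
$$

so $\tau_a$ is finite. The chain has finitely many states and its allowed transitions do not depend on $W_0$, so absorption is certain for every $W_0\in(0,1)$. We have

$$
\tau=\max(\tau_a,\tau_b),\qquad \chi:=m_a(\infty)m_b(\infty)=1-2\rho_{st}.
$$

Reversing all spins of $b$ maps $\mathbb P_\varepsilon$ to $\mathbb P_{-\varepsilon}$, preserves $\tau$, and reverses $\chi$. This gives the symmetries stated in both theorems.

Let $\tanh\theta=2\varepsilon$, in agreement with Theorem 2. At each wall, the ratio of transition probabilities under $\mathbb P_\varepsilon$ and $\mathbb P$ is $1-2\varepsilon\sigma_x\xi_x=e^{-\theta\sigma_x\xi_x}/\cosh\theta$. The likelihood ratio of a complete history is therefore

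$$
D=\frac{d\mathbb P_\varepsilon}{d\mathbb P}=e^{-N\theta S}(\cosh\theta)^{-N^2Q},\qquad S=\frac1N\sum_{t,x}\sigma_x(t)\xi_x(t).\tag{12}
$$

### B. Proof of Theorem 2

Put $H_a=(\cosh\theta)^{-N^2Q_a}\mathbf 1\{m_a(\infty)=1\}$, and define $H_b$ in the same way. Under $\mathbb P$, the process

$$
(\cosh\theta)^{-N^2Q_a(t)}\sinh\big[N\theta(1+m_a(t))\big]
$$

is a bounded martingale with final value $H_a\sinh(2N\theta)$. Averaging its initial value over the independent initial spins gives

$$
h:=\mathbb EH_a=\frac{(\cosh\theta)^N}{2\cosh(N\theta)},\qquad \frac{\mathbb E[H_am_a(0)]}{h}=\tanh\theta\,\coth(N\theta)\ge\tanh\theta .
$$

Let $\hat{\mathbb P}$ have density $H_aH_b/h^2$ with respect to $\mathbb P$. Under $\hat{\mathbb P}$ the sublattices are still independent. By translation invariance, $\mu(t)=\hat{\mathbb E}\sigma_x(t)$ does not depend on $x$. We have $\mu(0)\ge\tanh\theta$ and $\mu(\infty)=1$.

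By (9), $\sigma_x(t)$ and $\xi_x(t)$ are functions of different sublattices. Since $|S|\le NQ$ is integrable,

$$
\hat{\mathbb E}S=2\sum_t\mu(t)\big[\mu(t+1)-\mu(t)\big]\le\mu(\infty)^2-\mu(0)^2\le\frac1{\cosh^2\theta}.
$$

The two ferromagnetic states are equally likely. Equation (12) and Jensen's inequality then give

$$
1-\langle\rho_{st}\rangle=2h^2\,\hat{\mathbb E}e^{-N\theta S}\ge2h^2e^{-N\theta/\cosh^2\theta},
$$

which is (8). ∎

### C. The limit at $W_0=1/2$

Below, $C$ and $c$ denote positive constants independent of $L$. Integer parts in time arguments are omitted.

**Lemma 1.** *(i) For $\varepsilon=0$ and $t\ge1$,*

$$
\mathbb En_a(t)\le N^2/t,\qquad \mathbb EQ_a(t)\le C\sqrt t/N .
$$

*(ii) Given $\lambda_0$, there are $C$ and $c$ such that $\mathbb P_\varepsilon(Q>R)\le Ce^{-cR}$ for all $R>0$, all large $L$ and all $|\varepsilon|\le\lambda_0/L$.*

*Proof.* (i) The first bound follows from $\mathbb EQ_a\le1$ and the monotonicity of $n_a$.

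For the second, trace each spin backward through the neighbours it copied. The resulting lineages are coalescing simple random walks. We have $\mathbb EQ_a(t)\le\mathbb Em_a(t)^2$, and the right side is the probability that two lineages started at independent uniform sites of $a$ meet within $t$ steps. This is at most the mean range of their difference walk divided by $N$, and that range is $O(\sqrt t)$.

(ii) Let $u=4\lambda_0+2$ and $N\ge u$. In the conditional mean of $e^{u[m_a(t+1)-m_a(t)]}$, each wall of $a$ contributes a factor

$$
\cosh\frac uN-2\varepsilon\sigma_x\sinh\frac uN\ \ge\ 1+\frac{u^2}{2N^2}-\frac{2\lambda_0u}{N^2}\ \ge\ 1+\frac1{N^2}.
$$

The conditional mean increment of $e^{um_a}$ is therefore at least $e^{-u}n_a(t)/N^2$. Summing over time gives $\mathbb E_\varepsilon Q_a\le e^{2u}$ from every starting state.

The increments of $Q_a(t)$ are at most $1$. Markov's inequality and the strong Markov property now give $\mathbb P_\varepsilon\big(Q_a>j(2e^{2u}+1)\big)\le2^{-j}$ for every integer $j\ge1$. The same holds for $Q_b$. ∎

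**Lemma 2.** *Under $\mathbb P$, the processes $a_k(tL^2)$ converge in law to continuous processes $A_k(t)$ with moments (3). Jointly with them,*

$$
(Q_a,\ \tau_a/L^2,\ m_a(\infty))\Rightarrow(Q_A,\ T_A,\ A_0(\infty)).
$$

*The process $A_0$ is a martingale, $T_A$ is finite, and $A_k(t)=0$ for $k\ne0$ and $t\ge T_A$.*

*Proof.* A product of spins of $a$ has mean equal to the probability that their lineages reach time $0$ in clusters of even size. Finitely many coalescing simple random walks converge to coalescing Brownian motions under diffusive scaling [10]. The mixed moments of the $a_k(tL^2)$ therefore converge to (3). The variables are bounded, so their finite-dimensional laws converge.

For tightness, take two stopping times at most $sL^2$ apart. Between them, the drift in (10) is at most $2\pi^2k^2s$. By Lemma 1(i), splitting time at $\delta L^2$, the martingale part has second moment at most $C\sqrt\delta+Cs/\delta+o(1)$. Taking $\delta=\sqrt s$ verifies Aldous's criterion [16, Sec. VI.4]. Also

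$$
\mathbb E\sum_t|\Delta_k^a(t)|^4\le3\sum_t\frac{\mathbb En_a(t)^2}{N^4}\le\frac3N,\tag{13}
$$

so the limits are continuous. As a limit of bounded martingales, $A_0$ is a martingale.

Martingales with uniformly bounded jumps that converge in law also converge jointly with their quadratic variations [16, Sec. VI.6]. By (13), the quadratic variation of $m_a$ differs from $Q_a(t)$ by a martingale that tends to zero in $L^2$. Hence $Q_a(tL^2)\Rightarrow Q_A(t)$ jointly with the modes.

It remains to treat the absorption time. By (11), $\tau_a/L^2$ is tight. Use a Skorokhod coupling in which the paths converge locally uniformly. Then $\liminf\tau_a/L^2\ge T_A$, so $T_A$ is finite.

Let $\tau^\eta$ be the first time at which $|m_a|\ge1-\eta$. Then $\limsup\tau^\eta/L^2\le T_A$. Optional stopping of $m_a^2-Q_a(t)$, together with $n_a\ge2$ before absorption, gives

$$
\mathbb E(\tau_a-\tau^\eta)\le\tfrac12N^2\,\mathbb E\big[1-m_a(\tau^\eta)^2\big]\le N^2\eta .
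$$

Letting $\eta\to0$ shows that $\tau_a/L^2\to T_A$ in probability. After $\tau_a$, the quantities $m_a$ and $Q_a(t)$ are constant and $a_k=0$ for $0<|k|<N$. This proves the remaining claims. ∎

### D. The coupling between the sublattices

The sublattice $b$ converges to an independent copy $B$ of $A$. In the limit we keep the symbols $\chi=A_0(\infty)B_0(\infty)$ and $Q=Q_A+Q_B$. For an integer $K\ge1$ put $w_k=\max(1-|k|/K,0)$, and define the real random variable

$$
\Lambda_K=\sum_{k\ne0}w_k(2\pi k)^2\int_0^\infty A_k(t)\bar B_k(t)\,dt .\tag{14}
$$

**Lemma 3.** *As $K\to\infty$, $\Lambda_K$ converges in every $L^p$, $p<\infty$, to a limit $\Lambda$, and $\mathbb Ee^{u|\Lambda|}<\infty$ for small $u>0$. Under $\mathbb P$ we have $S\Rightarrow\chi+\Lambda$, jointly with the variables of Lemma 2 for both sublattices.*

*Proof.* Let $F_K(s)=\sum_kw_ke^{2\pi iks}\ge0$ be the Fejér kernel. For $K\le N$ set

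$$
\sigma_x^K(t)=\frac1N\sum_{y\equiv x\ (\mathrm{mod}\ 2)}F_K\Big(\frac{x-y}L\Big)\sigma_y(t),\qquad S_K=\frac1N\sum_{t,x}\sigma_x^K(t)\xi_x(t).
$$

The weights in $\sigma_x^K$ sum to one, so $|\sigma_x^K|\le1$.

*Step 1: $S_K$ approximates $S$ uniformly in $L$.* Let $e_K(t)=\mathbb E[\sigma_x(t)-\sigma_x^K(t)]^2\le4$.

Two spins of one sublattice at distance $d$ can differ only if one of the $d/2$ intervening sites of the other parity is a wall. This has probability at most $(d/L)\,\mathbb En_a(t)$. Jensen's inequality and Lemma 1(i) give, for $t\ge\delta L^2$,

$$
e_K(t)\le\frac{\eta_K+o(1)}\delta,\qquad \eta_K=\int_{-1/2}^{1/2}|s|F_K(s)\,ds,\tag{15}
$$

where $o(1)$ refers to $L\to\infty$ at fixed $K$. Note that $\eta_K\to0$ as $K\to\infty$.

The event that $x$ is a wall and the variable $\sigma_x-\sigma_x^K$ belong to different sublattices, so they are independent. By orthogonality of the martingale increments,

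$$
\mathbb E(S-S_K)^2=\frac2{N^2}\sum_t\mathbb En_a(t)\,e_K(t)\le C\sqrt\delta+\frac{2\eta_K+o(1)}\delta .
$$

Since $\delta$ is arbitrary,

$$
\lim_{K\to\infty}\limsup_{L\to\infty}\mathbb E(S-S_K)^2=0.\tag{16}
$$

*Step 2: summation by parts.* In Fourier variables,

$$
S_K=\sum_kw_k\sum_t\operatorname{Re}\big(b_k\bar\Delta^a_k+a_k\bar\Delta_k^b\big).
$$

Use (10) to expand the increment of $\operatorname{Re}(a_k\bar b_k)$, and sum over time. For $|k|<N$ this gives

$$
\begin{aligned}
c_k\sum_t\operatorname{Re}\big(b_k\bar\Delta^a_k+a_k\bar\Delta_k^b\big)={}&\chi\,\mathbf 1\{k=0\}+\sin^2\!\Big(\frac{2\pi k}L\Big)\sum_{t<\tau}\operatorname{Re}(a_k\bar b_k)\\
&-\operatorname{Re}\big[a_k(0)\bar b_k(0)\big]-\sum_t\operatorname{Re}\big(\Delta_k^a\bar\Delta_k^b\big).
\end{aligned}
$$

The third term on the right has second moment at most $N^{-2}$. The fourth is a sum of martingale increments, with second moment at most $N^{-4}\sum_t\mathbb E[n_an_b]\le1/N$. Since $c_k\to1$, Lemma 2 gives $S_K\Rightarrow\chi+\Lambda_K$, jointly for any finite set of values of $K$.

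*Step 3: removing the cutoff.* By (16) and Fatou's lemma, $(\Lambda_K)$ is a Cauchy sequence in $L^2$. Call its limit $\Lambda$. The approximation theorem for weak convergence [17, Theorem 3.2] and (16) give the joint convergence $S\Rightarrow\chi+\Lambda$.

Finally, $|\sigma_x^K|\le1$ and $\cosh s\le e^{s^2/2}$ imply $\mathbb Ee^{uS_K-u^2Q/2}\le1$ for every real $u$. The Cauchy–Schwarz inequality then gives

$$
\mathbb Ee^{uS_K}\le\big(\mathbb Ee^{2u^2Q}\big)^{1/2}.
$$

For small $|u|$ this is bounded uniformly in $K$ and large $L$, by Lemma 1(ii). Hence $\sup_K\mathbb Ee^{u|\Lambda_K|}<\infty$ for small $u>0$, which proves the moment statements. ∎

### E. Proof of Theorem 1

**Part (a).** If $L\varepsilon\to\lambda$, then $N\theta\to\lambda$ and $N^2\ln\cosh\theta\to\lambda^2/2$. By (12) and Lemmas 2 and 3, under $\mathbb P$,

$$
D\Rightarrow D_\lambda:=\exp\big[-\lambda(\chi+\Lambda)-\tfrac12\lambda^2Q\big],\tag{17}
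$$

jointly with $\chi$, $Q$ and $\tau/L^2$.

We check that $D$ is uniformly integrable. The factor $(1-2\varepsilon\sigma_x\xi_x)^2/(1+4\varepsilon^2)$ at a wall has conditional mean one under $\mathbb P$. Therefore $\mathbb E[D^2(1+4\varepsilon^2)^{-N^2Q}]\le1$. It follows that

$$
\mathbb E[D^2;\,Q\le R]\le e^{L^2\varepsilon^2R},\qquad \mathbb E[D;\,Q>R]=\mathbb P_\varepsilon(Q>R)\le Ce^{-cR},
$$

and these two bounds give uniform integrability.

Thus $\mathbb ED_\lambda=1$, and the law of $(\chi,\tau/L^2,Q)$ under $\mathbb P_\varepsilon$ converges to that of $(\chi,T,Q)$ weighted by $D_\lambda$, where $T=\max(T_A,T_B)>0$. By (11), $\tau/L^2\le Q/8$, so Lemma 1(ii) gives convergence of the means as well:

$$
\Phi(\lambda)=\mathbb E[D_\lambda;\,\chi=-1],\qquad g(\lambda)=\mathbb E[D_\lambda T].\tag{18}
$$

For analyticity, note that $|D_{\lambda+iy}|=D_\lambda e^{y^2Q/2}$. By Lemma 1(ii), $\mathbb E[|D_\zeta|(1+T)]$ is locally bounded for $\zeta$ in a complex neighbourhood of the real axis. Since $D_\zeta$ is entire in $\zeta$, Cauchy's formula supplies an integrable majorant on compact subsets of this neighbourhood. Both expectations in (18) are therefore analytic.

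**Part (b).** The process $e^{-\lambda^2Q_A(t)/2}\sinh[\lambda(1+A_0(t))]$ is a bounded martingale. It follows that

$$
\mathbb E\big[G_\lambda(A)\,\big|\,A_0(s),\,s\le t\big]=e^{-\lambda^2Q_A(t)/2}\big[\cosh(\lambda A_0(t))+\coth\lambda\,\sinh(\lambda A_0(t))\big].\tag{19}
$$

At $\lambda=0$ the bracket is read as $1+A_0(t)$. Taking $t=0$ gives $\mathbb EG_\lambda=1$, so $M_0=1$.

The law of $(A,B)$ is invariant under reversal of either field, and such a reversal changes the signs of $\chi$ and $\Lambda$. Equations (17) and (18) therefore become

$$
\Phi(\lambda)=\frac{e^\lambda Z_+}{2\cosh^2\lambda},\qquad 1-\Phi(\lambda)=\frac{e^{-\lambda}Z_-}{2\cosh^2\lambda},\qquad Z_\pm=\mathbb E\big[G_\lambda(A)G_\lambda(B)e^{\pm\lambda\Lambda}\big].\tag{20}
$$

Both $Z_+$ and $Z_-$ are finite, so the exponentials may be expanded in absolutely convergent series.

To compute the terms, expand $\Lambda_K^j$ using (14). Fubini's theorem applies, because $|A_k(t)|\le\mathbf 1\{t<T_A\}$ for $k\ne0$ and $T_A$ has all moments. As $A$ and $B$ are independent and identically distributed, each expectation splits into a factor and its complex conjugate:

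$$
\mathbb E\big[G_\lambda(A)G_\lambda(B)\Lambda_K^j\big]=\sum_{k_1,\dots,k_j\ne0}\ \prod_rw_{k_r}(2\pi k_r)^2\int\Big|\,\mathbb E\Big[G_\lambda(A)\prod_rA_{k_r}(t_r)\Big]\Big|^2d\mathbf t .
$$

Let $K\to\infty$. The left side converges by Lemma 3, since $G_\lambda$ is bounded. The right side increases to (4). Hence

$$
M_j(\lambda)=\mathbb E\big[G_\lambda(A)G_\lambda(B)\Lambda^j\big]\ge0,\qquad Z_\pm=\sum_{j\ge0}\frac{(\pm\lambda)^j}{j!}M_j(\lambda),\tag{21}
$$

which proves (5).

A rotation of the circle multiplies $A_k$ by an arbitrary phase when $k\ne0$. It preserves the law (3) and leaves $G_\lambda$ unchanged. Thus $\mathbb E[G_\lambda A_k(t)]=0$, and $M_1=0$.

It remains to show that $M_3>0$. Since the spins are $\pm1$,

$$
\frac1N\sum_{x+t\ \rm even}(\sigma_x-m_a)^3=-2m_a(1-m_a^2).
$$

Replacing $\sigma_x$ by $\sigma_x^K$ changes the left side by at most $12\sqrt{e_K}$ in $L^1$. Write the result in Fourier variables, let $L\to\infty$, and use (15). For every $t>0$ we obtain

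$$
\sum_{\substack{k_1+k_2+k_3=0\\ k_1,k_2,k_3\ne0}}\ \prod_{r=1}^3w_{k_r}A_{k_r}(t)\ \longrightarrow\ -2A_0(t)\big[1-A_0(t)^2\big]\quad\text{in }L^1\text{ as }K\to\infty .\tag{22}
$$

Suppose that $M_3(\lambda)=0$. The expectations in (4) with $j=3$ are continuous in the times, so they vanish identically. By (22),

$$
\mathbb E\big[G_\lambda A_0(t)(1-A_0(t)^2)\big]=0\quad\text{for all }t>0.
$$

By (19) and the symmetry $A\to-A$, this expectation equals

$$
\mathbb E\Big[e^{-\lambda^2Q_A(t)/2}\coth\lambda\,\sinh(\lambda A_0(t))\,A_0(t)\big(1-A_0(t)^2\big)\Big].
$$

The integrand is nonnegative and vanishes only when $A_0(t)\in\{-1,0,1\}$. So $A_0$ would almost surely take only these three values at all rational times. This is impossible for a continuous path from $0$ to $\pm1$. Hence $M_3(\lambda)>0$ for every real $\lambda$.

**Part (c).** For $\lambda>0$, equation (21) gives

$$
Z_+-Z_-=2\sum_{j\ \rm odd}\frac{\lambda^j}{j!}M_j(\lambda)\ \ge\ \frac{\lambda^3}3M_3(\lambda)>0 .\tag{23}
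$$

By (20), $\Phi/(1-\Phi)=e^{2\lambda}Z_+/Z_->e^{2\lambda}$. This is the upper bound in (6). The lower bound is the limit of (8).

As $\lambda\to0$, dominated convergence and the exponential moment in Lemma 3 give $Z_-\to1$ and $Z_+-Z_-=\frac13M_3(0)\lambda^3+o(\lambda^3)$. The function $\ln[\Phi/(1-\Phi)]$ is odd and analytic, so (7) follows. ∎

Equation (17) also explains the shape of the curve. Formally, $\Lambda=\iint\partial_sA\,\partial_sB\,ds\,dt$ is the signed contact time between walls of the two sublattices. If ferromagnetic and antiferromagnetic domains simply competed as in a biased voter model, the gambler's ruin formula would give

$$
\frac{1-e^{-2\lambda}}{1-e^{-4\lambda}}=\frac1{1+e^{-2\lambda}}.
$$

In the present model, however, walls of different sublattices cannot annihilate each other. Equation (23) shows that the resulting correction starts at third order and always strengthens the favoured phase.

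## III. Summary

We have determined the form of the transition found in Ref. [5] throughout its critical window $|W_0-\frac12|=O(1/L)$, for even rings. The scaling forms proposed in Ref. [7] hold, and both scaling functions are analytic.

The probability of the antiferromagnetic outcome is given by the exact series (5). It has slope $1/2$ at the centre and lies strictly above the logistic curve for $\lambda>0$. For large $|\lambda|$, the probability of the disfavoured phase lies between $(2+o(1))e^{-3|\lambda|}$ and $e^{-2|\lambda|}$.

We have not summed (5) in closed form or found the exact decay constant between $2$ and $3$. The lower bound (8) holds at every even size and every $W_0$, whereas the upper bound in (6) is proved in the scaling limit only.
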